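\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\let\epsilon=\varepsilon
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Sc}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cinf}{C^{\infty}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ohi}{O(h^{\infty})}
\newcommand{\wh}{\widehat}

\title[The Spectrum of an Open Quantized Cat Map]
{Band-Limited Functions and the Spectrum of an Open Quantized Cat Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
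We give a short proof of Borns-Weil's theorem that a quantized cat map with
expansion rate $\lambda$, cut off near its fixed point, has eigenvalues
$\lambda^{-k-1/2}+\Ohi$, both on the real line and on the torus. A fixed power of
the cut-off map intertwines it with a dilation acting on band-limited functions,
where the resolvent is explicit. The only microlocal estimate needed is that
symbols with disjoint supports have a negligible product. We also recover the
decay of the spectrum in the nontrapping case, and extend the result on the torus
to every cutoff that traps only the fixed point.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{open quantum map} is a quantized symplectomorphism followed by a cutoff
which discards part of phase space. Its eigenvalues play the role of scattering
resonances, and they are governed by the classical orbits that are never
discarded; see the survey by Nonnenmacher \cite{Nonnenmacher}. The first case to
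understand is that of one hyperbolic orbit. In continuous time this was done by
Ikawa \cite{Ikawa} and G\'erard \cite{Gerard} for two convex obstacles, and by
G\'erard--Sj\"ostrand \cite{GS} for semiclassical operators. In the physics
literature, open baker maps with a single surviving orbit have recently been
studied by Ermann \cite{Ermann} and Ermann--Carlo \cite{EC}.

For quantized cat maps the problem was solved by Borns-Weil \cite{BW}, who found
every eigenvalue up to an $\Ohi$ error. His proof, which is the only one we know
of, follows G\'erard in setting up a Grushin problem. Its well-posedness is shown
using weighted Sobolev norms at the scale $\sqrt h$, spectral projections of the
harmonic oscillator, and an iteration of length comparable to $\log(1/h)$. The
result is then moved to the torus with the eigenfunctions of a second oscillator.

In this paper we prove the same theorems without these tools. The observation
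behind the proof is that a dilation which contracts frequencies preserves the
functions of small semiclassical frequency. On such functions the cutoff only acts
far out along the unstable direction, and whatever it does there is discarded
after a bounded number of further steps. We therefore never have to show that the
cut-off operator is a contraction in any norm. It is enough to do this for the
dilation itself, where it follows from the chain rule.

\subsection{The Classical Map}\label{ss:classical}
Throughout, $M\in\SL(2,\R)$ has eigenvalues $\lambda>1$ and $\lambda^{-1}$, and we
write
\[
M=Q^{-1}FQ,\qquad F=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},
\qquad Q\in\SL(2,\R).
\]
When working on $\T^2=\R^2/\Z^2$ we assume that $M\in\SL(2,\Z)$. Let
\[
\Omega:=\Big\{\rho\in\R^2:|\rho|<\frac{1}{2\lambda\|Q\|^2}\Big\}.
\]
Since $\|Q^{-1}\|=\|Q\|\ge1$, we have $\|M^{-1}\|\le\lambda\|Q\|^2$, and both
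$\Omega$ and $M^{-1}\Omega$ lie in the disc $\{|\rho|<\frac12\}$. Thus $\Omega$
may be viewed as a subset of $\T^2$, and
\begin{equation}\label{nowrap}
M^{-1}\Omega\cap(\Omega+w)=\emptyset\qquad\text{for all }w\in\Z^2\setminus\{0\}.
\end{equation}

\subsection{Overview of Results and Proofs}
The Weyl quantizations $\Op_h$ on $L^2(\R)$ and $\Op_N$ on the quantized torus
$H_N$, and the metaplectic operators $\wh M$ and $\wh M_N$, are recalled in
Sections \ref{ss:review} and \ref{ss:torus}. Changing the phase of $\wh M$ rotates
the spectrum, and we fix it as in the proof in \cite{BW}:
\[
\wh M:=\wh Q^{-1}\wh F\wh Q,\qquad \wh Ff(x):=\lambda^{-1/2}f(x/\lambda).
\]
On the torus $h=1/(2\pi N)$ and, again as in \cite{BW}, $N$ is even so that
$\wh M_N$ is defined. Cutoffs are independent of $h$ and may be complex-valued.

We list the nonzero eigenvalues of a compact operator as $\mu_0,\mu_1,\dots$, with
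algebraic multiplicity and in order of nonincreasing modulus, completing a finite
list with zeros. Put
\[
z_k:=\lambda^{-k-1/2},\qquad k=0,1,2,\dots
\]
The result on the real line is as follows.

\begin{thm}\label{thm:line}
Let $\chi\in\cinf_0(\R^2)$ be equal to $1$ near $0$. Then for each fixed $k$ the
eigenvalues of $\Op_h(\chi)\wh M$ satisfy $\mu_k=z_k+\Ohi$.
\end{thm}

The same formula holds on the torus.

\begin{thm}\label{thm:torus}
Let $\chi\in\cinf_0(\Omega)$ be equal to $1$ near $0$. Then for each fixed $k$ the
eigenvalues of $\Op_N(\chi)\wh M_N$ satisfy $\mu_k=z_k+\Ohi$.
\end{thm}

In particular, for every $\delta>0$ the spectrum in $\{|z|\ge\delta\}$ is
$\{\mu_0,\mu_1,\dots\}\cap\{|z|\ge\delta\}$ with
$1/\mu_k=\lambda^{(2k+1)/2}+\Ohi$, and for small $h$ these eigenvalues are
algebraically simple. This gives Theorems 1 and 2 of \cite{BW}, including the
support radius $c/(\lambda\|Q\|^2)$ found there, with $c=\frac12$.

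We now outline the proofs. Suppose that $M=F$ and let $A=\Op_h(\chi)\wh F$. We let
$\wh F$ act on a space $Y$ of band-limited functions with bounded $K$th
derivative. There it has the eigenvectors $1,x,\dots,x^{K-1}$ and has norm at most
$z_K$ on a complement. For a frequency cutoff $b(hD)$ and a large fixed $m$, the
maps $J_-=A^m:Y\to L^2$ and $J_+=b(hD)A^m:L^2\to Y$ satisfy $AJ_-=J_-\wh F$ and
$J_-J_+=A^{2m}$ up to $\Ohi$. Consequently
\[
\sum_{j=0}^{2m-1}z^{-j-1}A^j+z^{-2m}J_-(z-\wh F)^{-1}J_+
\]
inverts $z-A$ up to $\Ohi$, and the eigenvalues can be read off from its poles.
The passage to the torus rests on one relation, $A\Pi_NA=A^2+\Ohi$, where $\Pi_N$
is periodization.

Several ingredients come from earlier work. Splitting off Taylor polynomials to
analyze a dilation is done in \cite{Gerard}, in Faure--Tsujii \cite{FT}, and in
\cite{BW}. Periodization is used in Dyatlov--J\'ez\'equel \cite{DJ} and in
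\cite{BW}. Inserting a model resolvent into a parametrix, with errors that
propagate away in finitely many steps, is in the spirit of Datchev--Vasy
\cite{DV}, and approximate inverses for open quantum maps appear in Dyatlov--Jin
\cite{DyJin}. The relations satisfied by $J_\pm$ are an approximate and partial
form of the shift equivalence of Williams \cite{Williams}, which Franks--Richeson
\cite{FR} use to compare neighborhoods of an isolated invariant set. What we add
is the space $Y$ and the choice of $J_\pm$.

The nontrapping result, Theorem 3 of \cite{BW}, follows along the way.

\begin{thm}\label{thm:nontrap}
Let $\nu\in\cinf_0(\R^2)$ vanish near $0$. Then $\Op_h(\nu)\wh M$ has spectral
radius $\Ohi$. If $\supp\nu\subset\Omega$, then so does $\Op_N(\nu)\wh M_N$.
\end{thm}

Finally, the smallness of the support in Theorem \ref{thm:torus} can be replaced
by a dynamical condition. This extension is not needed for the results above.

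\begin{thm}\label{thm:large}
The conclusion of Theorem \ref{thm:torus} holds for every $\chi\in\cinf(\T^2)$
which equals $1$ near $0$ and satisfies $\bigcap_{j\in\Z}M^j(\supp\chi)=\{0\}$ in
$\T^2$.
\end{thm}

\section{The Spectrum on the Real Line}

\subsection{Review of the Weyl Calculus}\label{ss:review}
Let $S^{s,t}$ be the class of $a\in\cinf(\R^2)$ with
$|\partial^\alpha a(x,\xi)|\le C_\alpha\la x\ra^s\la\xi\ra^t$ for all $\alpha$.
For $0<h\le1$ the Weyl quantization of $a$ is
\[
\Op_h(a)f(x)=\frac1{2\pi h}\iint e^{\frac ih(x-y)\xi}
a\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi .
\]
We use three standard facts, for which we refer to Zworski
\cite[Chapters 4 and 11]{Zworski}.

\begin{enumerate}
\item Each $G\in\SL(2,\R)$ has a unitary metaplectic quantization $\wh G$, unique
up to a phase, which satisfies the exact Egorov theorem
$\Op_h(a)\wh G=\wh G\Op_h(a\circ G)$.
\item The operators $\wh G$ and $\Op_h(a)$, and their adjoints, act continuously
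on $\Sc(\R)$ and on $\Sc'(\R)$. The constants in the seminorm estimates on
$\Sc(\R)$ grow at most polynomially in $1/h$, uniformly for $a$ in a bounded
subset of $S^{s,t}$.
\item We have $\Op_h(a)\Op_h(a')=\Op_h(a\#a')$. For every $L$, uniformly for $a$
and $a'$ in bounded subsets of $S^{s,t}$ and $S^{s',t'}$,
\begin{equation}\label{moyal}
a\#a'=\sum_{j<L}h^jC_j(a,a')+O(h^L)\quad\text{in }S^{s+s',t+t'},
\end{equation}
where $C_j(a,a')$ is a linear combination of products
$\partial^\alpha a\,\partial^\beta a'$.
\end{enumerate}

Call an $h$-dependent operator \emph{regularizing} if each $\Sc(\R^2)$ seminorm of
its kernel is $O(h^{-C})$ for some $C$, and \emph{negligible} if each is $\Ohi$.
We write $X\equiv X'$ when $X-X'$ is negligible. By (2), both classes are stable
under composition on either side with $\wh G$ or $\Op_h(a)$. If $a$ is bounded in
$\Sc(\R^2)$ then $\Op_h(a)$ is regularizing, and if $a=\Ohi$ in $\Sc(\R^2)$ then
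it is negligible.

Suppose that $a_1,\dots,a_n\in S^{0,0}$ are independent of $h$, that one of them
has support bounded in $x$, and that one of them has support bounded in $\xi$.
Then the expansion of $a_1\#\cdots\#a_n$ given by \eqref{moyal} holds in
$S^{-L,-L}$ for every $L$, and its terms are supported in $\bigcap_j\supp a_j$.
Hence
\begin{equation}\label{disjoint}
\bigcap_{j}\supp a_j=\emptyset\quad\Longrightarrow\quad
\Op_h(a_1)\cdots\Op_h(a_n)\equiv0 .
\end{equation}

For operators between normed spaces, which may depend on $h$, we say that $X$ is
\emph{polynomially bounded} if $\|X\|=O(h^{-C})$ for some $C$, and we write
$X\approx X'$ if $\|X-X'\|=\Ohi$. The relation $\approx$ is preserved by
composition with polynomially bounded operators.

\subsection{The Dilation on Band-Limited Functions}\label{ss:model}
Given $\epsilon>0$ and an integer $K\ge1$, define
\begin{gather*}
Y:=\big\{f\in C^K(\R):\ f^{(K)}\in L^\infty(\R),\
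\supp\hat f\subset[-\epsilon/h,\epsilon/h]\big\},\\
\|f\|_Y:=\sum_{k<K}|f^{(k)}(0)|+\|f^{(K)}\|_{L^\infty},
\end{gather*}
where $\hat f$ is the usual Fourier transform on $\Sc'(\R)$. Taylor's formula gives
$|f(x)|\le\la x\ra^K\|f\|_Y$. Thus convergence in norm implies convergence in
$\Sc'(\R)$, the support condition is closed, and $Y$ is a Banach space. The same
bound shows that a regularizing operator maps $Y$, as well as $L^2(\R)$, into
$\Sc(\R)$ with polynomial bounds in each seminorm, and that a negligible operator
does so with $\Ohi$ bounds.

The dilation $\wh F$ shrinks Fourier supports, so it preserves $Y$, and
\[
(\wh Ff)^{(k)}(x)=z_kf^{(k)}(x/\lambda).
\]
For $k<K$ the monomial $e_k:=x^k/k!$ has Fourier support $\{0\}$, so it lies in
$Y$, and $\wh Fe_k=z_ke_k$. Put $\pi_kf:=f^{(k)}(0)e_k$ and
$\pi':=I-\sum_{k<K}\pi_k$. These projections have norm at most $1$ and commute
with $\wh F$, and $\|\wh F^j\pi'\|\le z_K^j$. Therefore, on $Y$,
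\begin{equation}\label{modelres}
(z-\wh F)^{-1}=\sum_{k<K}\frac{\pi_k}{z-z_k}+\sum_{j\ge0}z^{-j-1}\wh F^j\pi',
\end{equation}
where the last series is holomorphic in $|z|>z_K$ and has norm at most
$(|z|-z_K)^{-1}$.

\begin{defn}\label{def:model}
Let $A$ be a polynomially bounded family of compact operators on Hilbert spaces
$H=H(h)$. We say that $A$ is \emph{modeled on $Y$} if there are an integer $n\ge1$
independent of $h$ and polynomially bounded maps $J_-:Y\to H$ and $J_+:H\to Y$ such
that
\begin{equation}\label{relations}
AJ_-\approx J_-\wh F,\qquad J_-J_+\approx A^n,\qquad
(J_+J_-e_k)^{(k)}(0)=z_k^n+\Ohi
\end{equation}
for all $k<K$.
\end{defn}

\subsection{Intertwining Operators}

\begin{prop}\label{prop:line}
If $\chi\in\cinf_0(\R^2)$ equals $1$ near $0$, there is an $\epsilon>0$ such that
$A=\Op_h(\chi)\wh M$ is modeled on $Y$ for every $K$.
\end{prop}

\begin{proof}
Definition \ref{def:model} is invariant under unitary conjugation of $A$, and
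$\wh QA\wh Q^{-1}=\Op_h(\chi\circ Q^{-1})\wh F$. We may therefore assume that
$\wh M=\wh F$. The operator $A$ is regularizing, hence compact and polynomially
bounded on $L^2(\R)$. With $\chi_j(x,\xi):=\chi(\lambda^jx,\lambda^{-j}\xi)$,
Egorov's theorem gives
\begin{equation}\label{powers}
\begin{split}
A^m&=\Op_h(\chi_0)\Op_h(\chi_{-1})\cdots\Op_h(\chi_{1-m})\wh F^m\\
&=\wh F^m\Op_h(\chi_m)\cdots\Op_h(\chi_1)
\end{split}
\end{equation}
for every $m\ge1$. Choose $\epsilon$ so that $\chi=1$ on
$[-2\epsilon,2\epsilon]^2$, and then fix $m$ so large that
\[
\supp\chi_{1-m}\subset\{|\xi|\le\epsilon/2\},\qquad
\supp\chi_m\subset\{|x|\le\epsilon\}.
\]
Take $b\in\cinf_0((-\epsilon,\epsilon))$ equal to $1$ near
$[-\epsilon/2,\epsilon/2]$, and set
\[
J_-:=A^m:Y\to L^2(\R),\qquad J_+:=b(hD)A^m:L^2(\R)\to Y,\qquad n:=2m .
\]
Both maps are regularizing, hence polynomially bounded. We check the three
relations \eqref{relations} in turn.

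First, $b(hD/2)$ acts as the identity on $Y$, and $\wh FY\subset Y$. So on $Y$,
\[
AJ_--J_-\wh F=A^m\Op_h(\chi-1)\,b(hD/2)\,\wh F .
\]
The supports of $\chi_m$ and $b(\xi/2)$ meet only inside
$(-2\epsilon,2\epsilon)^2$, which is disjoint from $\supp(\chi-1)$. By the second
line of \eqref{powers} and by \eqref{disjoint}, the right side is negligible.

Next, $1-b(\xi)$ and $\chi_{1-m}$ have disjoint supports. The first line of
\eqref{powers} and \eqref{disjoint} give
\begin{equation}\label{lowfreq}
b(hD)A^m\equiv A^m,
\end{equation}
and hence $J_-J_+=A^mb(hD)A^m\equiv A^n$.

Finally, take $\phi\in\cinf_0(\R)$ equal to $1$ near $0$, with support so small
that $\chi_0,\dots,\chi_{1-n}$ all equal $1$ near $\supp\phi\times\supp\phi$. By
\eqref{disjoint} we may replace the factors $\Op_h(\chi_j)$ by $I$, one at a time,
to obtain
\[
\phi(x)A^n\wh F^{-n}\phi(hD)
=\phi(x)\Op_h(\chi_0)\cdots\Op_h(\chi_{1-n})\phi(hD)\equiv\phi(x)\phi(hD).
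\]
Apply this to $e_k$, using $\phi(hD)e_k=e_k$ and $\wh F^{-n}e_k=z_k^{-n}e_k$.
Together with \eqref{lowfreq} this gives
\[
\phi\,J_+J_-e_k=\phi\,A^ne_k+\Ohi=z_k^n\,\phi\,e_k+\Ohi\quad\text{in }\Sc(\R).
\]
Differentiating $k$ times at $0$ yields the third relation.
\end{proof}

\subsection{Inverting the Operator}

\begin{prop}\label{prop:spec}
Let $A$ be modeled on $Y$, and let $z_K<\delta<z_{K-1}$. For small $h$, the
spectrum of $A$ in $\{|z|\ge\delta\}$ consists of exactly $K$ algebraically simple
eigenvalues, and they are $z_k+\Ohi$, $0\le k<K$.
\end{prop}

\begin{proof}
Let $d(z):=\min_{k<K}|z-z_k|$. For $|z|\ge\delta$ with $d(z)>0$, define
\[
R(z):=\sum_{j=0}^{n-1}z^{-j-1}A^j+z^{-n}J_-(z-\wh F)^{-1}J_+ .
\]
Multiplying the sum by $z-A$ gives $I-z^{-n}A^n$. Hence $(z-A)R(z)=I+E(z)$, where
\[
E(z)=z^{-n}(J_-J_+-A^n)+z^{-n}(J_-\wh F-AJ_-)(z-\wh F)^{-1}J_+ .
\]
By \eqref{modelres} and \eqref{relations}, there is a positive $\eta=\Ohi$,
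independent of $z$, such that $\|E(z)\|\le\eta\,(1+d(z)^{-1})$. If $h$ is small and
$d(z)\ge2\eta$, then $\|E(z)\|<1$. In that case $z-A$ is surjective, and so it is
invertible because $A$ is compact. Thus every point of the spectrum in
$\{|z|\ge\delta\}$ is within $2\eta$ of some $z_k$ with $k<K$.

It remains to count the eigenvalues near $z_k$. Let $\gamma$ bound a small closed
disc centered at $z_k$, independent of $h$, which lies in $\{|z|>\delta\}$ and
contains no other $z_j$. Uniformly on $\gamma$, $R(z)$ is polynomially bounded and
$E(z)\approx0$, so $(z-A)^{-1}=R(z)(I+E(z))^{-1}\approx R(z)$. By
\eqref{modelres}, the spectral projection of $A$ for this disc satisfies
\[
P:=\frac1{2\pi i}\oint_\gamma(z-A)^{-1}\,dz\ \approx\ z_k^{-n}J_-\pi_kJ_+=:P'.
\]
The operator $P'$ has rank at most one, and its trace is
$z_k^{-n}(J_+J_-e_k)^{(k)}(0)=1+\Ohi$. Hence $\|P'\|\ge\frac12$, and so $P\ne0$,
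for small $h$. If $P$ had rank two or more, its range would contain a unit vector
$u$ with $P'u=0$, and then $1=\|(P-P')u\|=\Ohi$. Therefore $P$ has rank one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Apply Propositions \ref{prop:line} and \ref{prop:spec} with any $K>k$.
\end{proof}

\section{The Spectrum on the Torus}

\subsection{Review of the Quantized Torus}\label{ss:torus}
We recall the definitions from Bouzouina--De Bi\`evre \cite{BD} and \cite{DJ}. Let
$h=1/(2\pi N)$. The space $H_N\subset\Sc'(\R)$ has, by definition, the orthonormal
basis
\[
c_j:=N^{-1/2}\sum_{k\in\Z}\delta_{k+j/N},\qquad 0\le j<N .
\]
For $a\in\cinf(\T^2)$, the operator $\Op_N(a)$ is the restriction to $H_N$ of the
Weyl quantization of the periodic lift of $a$. For even $N$, the operator $\wh M$
preserves $H_N$, and its restriction $\wh M_N$ is unitary. This is our only use of
the parity of $N$. When $\chi\in\cinf_0(\Omega)$, we write $\Op_h(\chi)$ for the
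quantization of the compactly supported function on $\R^2$, while $\Op_N(\chi)$
comes from the periodic lift $\sum_{w\in\Z^2}\chi(\cdot-w)$.

Define $\Pi_N:\Sc(\R)\to H_N$ by $\Pi_Nf:=\sum_j\la c_j,f\ra c_j$, where the
bracket is the distributional pairing. Since
$|\la c_j,f\ra|\le CN^{-1/2}\sup\la x\ra^2|f|$, we have for $u\in H_N$
\begin{equation}\label{torusbounds}
\|\Pi_Nf\|_{H_N}\le C\sup\la x\ra^2|f|,\qquad
|\la u,f\ra|\le C\|u\|_{H_N}\sup\la x\ra^2|f|,
\end{equation}
with $C$ independent of $N$. In particular, regularizing and negligible operators
map $H_N$ into $\Sc(\R)$ with polynomial and $\Ohi$ bounds respectively.

For $w=(k,l)\in\Z^2$ let $\tau_wf(x):=e^{2\pi iNlx}f(x-k)$. This operator acts as
the identity on $H_N$, and
\begin{equation}\label{translate}
\tau_w\Op_h(a)=\Op_h(a(\cdot-w))\tau_w .
\end{equation}
The Poisson formula $\sum_le^{2\pi iNlx}=N^{-1}\sum_{j\in\Z}\delta_{j/N}$ shows that
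\begin{equation}\label{poisson}
\Pi_Nf=\sum_{w\in\Z^2}\tau_wf\quad\text{in }\Sc'(\R).
\end{equation}

\subsection{Transplanting the Model}
The property in Definition \ref{def:model} passes from one operator to another in
the following way.

\begin{lem}\label{lem:transfer}
Let $A$ on $H$ be modeled on $Y$, and let $B$ be a polynomially bounded family of
compact operators on Hilbert spaces $H'$. Suppose that $T_-:H\to H'$ and
$T_+:H'\to H$ are polynomially bounded and that, for some fixed $p\ge1$,
\begin{equation}\label{shift}
BT_-\approx T_-A,\qquad T_-T_+\approx B^p,\qquad T_+T_-\approx A^p .
\end{equation}
Then $B$ is modeled on $Y$.
\end{lem}

\begin{proof}
The maps $T_-J_-$ and $J_+T_+$ satisfy \eqref{relations} with exponent $n+p$,
because
\begin{gather*}
BT_-J_-\approx T_-AJ_-\approx T_-J_-\wh F,\\
T_-J_-J_+T_+\approx T_-A^nT_+\approx B^nT_-T_+\approx B^{n+p},\\
J_+T_+T_-J_-\approx J_+A^pJ_-\approx J_+J_-\wh F^p,
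\end{gather*}
and $\wh F^pe_k=z_k^pe_k$.
\end{proof}

\begin{lem}\label{lem:torus}
For any $\chi\in\cinf_0(\Omega)$, the operators $A=\Op_h(\chi)\wh M$,
$B=\Op_N(\chi)\wh M_N$,
\[
T_-:=\Pi_NA:L^2(\R)\to H_N,\qquad T_+:=A:H_N\to L^2(\R)
\]
are polynomially bounded and satisfy \eqref{shift} with $p=2$.
\end{lem}

\begin{proof}
The series $\sum_w\chi(\cdot-w)$ converges in $S^{1,1}$, so it can be quantized
term by term. For $u\in H_N$, \eqref{translate} and \eqref{poisson} then give
\[
\Op_N(\chi)u=\sum_w\tau_w\Op_h(\chi)u=\Pi_N\Op_h(\chi)u,
\]
an identity which also appears in \cite[Section 3.2]{BW}. Thus $B=\Pi_NA$ on
$H_N$, and the polynomial bounds follow from \eqref{torusbounds}. With
$D:=A\Pi_NA-A^2$ we have
\[
BT_--T_-A=\Pi_ND,\qquad B^2-T_-T_+=\Pi_ND|_{H_N},\qquad T_+T_--A^2=D .
\]
By \eqref{torusbounds}, it suffices to show that $D$ is negligible.

By \eqref{poisson}, \eqref{translate} and Egorov's theorem,
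\[
D=\wh M\sum_{w\ne0}\Op_h\big((\chi\circ M)\#\chi(\cdot-w)\big)\tau_w\wh M .
\]
The two symbols in each term have disjoint supports by \eqref{nowrap}. For any
$L$, we have $\chi\circ M\in S^{-2L,-2L}$, while $\la w\ra^L\chi(\cdot-w)$ is
bounded in $S^{L,L}$ uniformly in $w$. So \eqref{moyal} gives
\[
(\chi\circ M)\#\chi(\cdot-w)=O(h^L\la w\ra^{-L})\quad\text{in }S^{-L,-L}.
\]
For a given Schwartz seminorm of the kernel, quantizing and composing with
$\tau_w$ cost only a fixed power of $\la w\ra/h$. Since $L$ is arbitrary, the sum
converges and is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
By Proposition \ref{prop:line} and Lemmas \ref{lem:transfer} and \ref{lem:torus},
the operator $\Op_N(\chi)\wh M_N$ is modeled on $Y$ for every $K$. Apply
Proposition \ref{prop:spec} with $K>k$.
\end{proof}

\subsection{Larger Cutoffs}
Lemma \ref{lem:transfer} can also compare two cutoffs on the torus. The
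quantization of a Fourier mode permutes the $c_j$ up to phases, so $\|\Op_N(a)\|$
is at most the sum of the absolute values of the Fourier coefficients of $a$. This
is at most $C\|a\|_{C^3}$. Hence \eqref{moyal} shows that
$\Op_N(a_1)\cdots\Op_N(a_n)\approx0$ for fixed $a_j\in\cinf(\T^2)$ with
$\bigcap_j\supp a_j=\emptyset$.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Take $\psi\in\cinf_0(\Omega)$ equal to $1$ near $0$ with
$\supp\psi\subset\supp\chi$. Let $A=\Op_N(\psi)\wh M_N$, which we have just shown
to be modeled on $Y$, and let $B=\Op_N(\chi)\wh M_N$. Since
$0\notin\supp(\chi-\psi)$, compactness gives an $l\ge1$ with
\[
\supp(\chi-\psi)\cap\bigcap_{|j|\le l}M^j(\supp\chi)=\emptyset .
\]
If $W$ and $W'$ are products of $l$ factors, each equal to $A$ or $B$, then
\[
W(B-A)W'=\Op_N(a_0)\Op_N(a_1\circ M^{-1})\cdots
\Op_N(a_{2l}\circ M^{-2l})\wh M_N^{2l+1}\approx0,
\]
because $a_l=\chi-\psi$ and every $a_j$ is supported in $\supp\chi$. So in a fixed
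product of $A$'s and $B$'s, a factor with at least $l$ others on each side can be
switched at the cost of $\Ohi$. It follows that $T_-=B^lA^l$ and $T_+=A^lB^l$
satisfy \eqref{shift} with $p=4l$. Lemma \ref{lem:transfer} and Proposition
\ref{prop:spec} complete the proof.
\end{proof}

\section{Decay in the Nontrapping Case}

When no orbit is trapped, we can use the familiar fact that a product of cut-off
propagators followed by no classical orbit is $\Ohi$; compare \cite{Nonnenmacher}.

\begin{proof}[Proof of Theorem \ref{thm:nontrap}]
Every nonzero orbit of $M$ in $\R^2$ is unbounded and $0\notin\supp\nu$, so the
compact sets $M^j(\supp\nu)$, $j\in\Z$, have empty intersection. Finitely many of
them already do, and after applying a power of $M$ we may take these to have
$0\le j<n$. For $A=\Op_h(\nu)\wh M$, Egorov's theorem and \eqref{disjoint} give
\[
A^n=\Op_h(\nu)\Op_h(\nu\circ M^{-1})\cdots\Op_h(\nu\circ M^{1-n})\wh M^n\equiv0 .
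\]
The spectral radius of $A$ is therefore at most $\|A^n\|^{1/n}=\Ohi$. If
$\supp\nu\subset\Omega$ and $B=\Op_N(\nu)\wh M_N$, then Lemma \ref{lem:torus} gives
$B^{n+2}\approx B^nT_-T_+\approx T_-A^nT_+\approx0$, and the same bound follows
for $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} Y.~Borns-Weil, \emph{The spectrum of an almost maximally open
quantized cat map}, arXiv:2203.13898 (2022).

\bibitem{BD} A.~Bouzouina and S.~De Bi\`evre, \emph{Equipartition of the
eigenfunctions of quantized ergodic maps on the torus}, Comm. Math. Phys.
\textbf{178} (1996), 83--105.

\bibitem{DV} K.~Datchev and A.~Vasy, \emph{Gluing semiclassical resolvent
estimates via propagation of singularities}, Int. Math. Res. Not. (2012),
5409--5443.

\bibitem{DJ} S.~Dyatlov and M.~J\'ez\'equel, \emph{Semiclassical measures for
higher dimensional quantum cat maps}, Ann. Henri Poincar\'e \textbf{25} (2024);
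arXiv:2108.10463.

\bibitem{DyJin} S.~Dyatlov and L.~Jin, \emph{Resonances for open quantum maps and
a fractal uncertainty principle}, Comm. Math. Phys. \textbf{354} (2017), 269--316.

\bibitem{Ermann} L.~Ermann, \emph{Fractal period locking and action-quantized
resonances in the open quantum baker map}, arXiv:2610.23573 (2026).

\bibitem{EC} L.~Ermann and G.~G.~Carlo, \emph{How a quantum repeller is built},
arXiv:2612.15327 (2026).

\bibitem{FT} F.~Faure and M.~Tsujii, \emph{Prequantum transfer operator for
symplectic Anosov diffeomorphism}, Ast\'erisque \textbf{375} (2015).

\bibitem{FR} J.~Franks and D.~Richeson, \emph{Shift equivalence and the Conley
index}, Trans. Amer. Math. Soc. \textbf{352} (2000), 3305--3322.

\bibitem{Gerard} C.~G\'erard, \emph{Asymptotique des p\^oles de la matrice de
scattering pour deux obstacles strictement convexes}, M\'em. Soc. Math. France
\textbf{31} (1988).

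\bibitem{GS} C.~G\'erard and J.~Sj\"ostrand, \emph{Semiclassical resonances
generated by a closed trajectory of hyperbolic type}, Comm. Math. Phys.
\textbf{108} (1987), 391--421.

\bibitem{Ikawa} M.~Ikawa, \emph{On the poles of the scattering matrix for two
strictly convex obstacles}, J. Math. Kyoto Univ. \textbf{23} (1983), 127--194.

\bibitem{Nonnenmacher} S.~Nonnenmacher, \emph{Spectral problems in open quantum
chaos}, Nonlinearity \textbf{24} (2011), R123--R167.

\bibitem{Williams} R.~F.~Williams, \emph{Classification of subshifts of finite
type}, Ann. of Math. \textbf{98} (1973), 120--153.

\bibitem{Zworski} M.~Zworski, \emph{Semiclassical Analysis}, Graduate Studies in
Mathematics \textbf{138}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
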